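\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\title{On the size of universal graphs for arbitrary families of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chung and Graham [J. Combin. Theory Ser. B, 1978] asked how few edges a graph containing all $n$-vertex trees can have. We consider this question for an arbitrary family $\F$ of forests on at most $n$ vertices. Let $D=\sum_j\max\{d_j-1,0\}$, where $d_j$ is the maximum over $\F$ of the $j$-th largest degree. We prove that the answer is $(1+o(1))D$ for every family with $D\gg n\sqrt{\ln n}$. This threshold is sharp. Below it, the worst case is $(k+o(1))D$ when $(\ln n)^{1/(k+1)}\ll D/n\ll(\ln n)^{1/k}$. Moreover, all trees with a given degree sequence fit into a graph with $(1+o(1))n\ln\ln n/\ln\ln\ln n$ edges, and this is best possible, including the constant. Finally, for some families, requiring the host to have exactly $n$ vertices multiplies the answer by $\Omega(\sqrt{\ln n})$.
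\end{abstract}

\section{Introduction}

A graph is {\bf $\F$-universal} if every member of the family $\F$ is isomorphic to one of its subgraphs. Sparse universal graphs have been constructed for many families, among them graphs of bounded degree \cite{AC} or bounded degeneracy \cite{ABL}, graphs with a given number of edges \cite{AA}, planar graphs \cite{EJM}, minor-closed classes \cite{DGJ} and trees of bounded degree \cite{BCLR,FP}.

Let $\F$ be a family of forests on at most $n$ vertices. We write $s^*(\F)$ for the least number of edges of an $\F$-universal graph, and $s(\F)$ for the same minimum over graphs with exactly $n$ vertices. Chung and Graham \cite{CG78,CG83} studied the family $\mathcal T_n$ of all $n$-vertex trees and obtained the order of magnitude $n\ln n$ for both parameters. Kim and Kim \cite{KK} repaired an error in the upper bound and lowered its constant. Further improvements came from Kaul, Kim, Kim and Wood \cite{KKKW} and from Becker, Panagiotou and Pasch \cite{BPP}. The lower bound of Gy\H ori, Li, Salia and Tompkins \cite{GLST} and the recent upper bound of He, Salia and Tompkins \cite{HST} now give
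\begin{equation}\label{eq:known}
n\ln n-O(n)\le s^*(\mathcal T_n)\le s(\mathcal T_n)\le n\ln n+O(n\ln\ln n).
\end{equation}

The leading term in \eqref{eq:known} is dictated by degrees alone, as the $j$-th largest degree of a tree can be about $n/j$. We ask to what extent this is true for other families. Let $d_j$ be the maximum, over all $F\in\F$, of the $j$-th largest degree of $F$, with missing entries counted as $0$. The {\bf degree bound} of $\F$ is
\[D(\F)=\sum_{j\ge1}\max\{d_j-1,0\}.\]
It is at most $n\ln n+n$, and $D(\mathcal T_n)=n\ln n+O(n)$. Our main result determines $s^*(\F)$ asymptotically for every family whose degree bound is not too small.

\begin{theorem}\label{thm1}
For every $\eps>0$ there is $C$ such that every family $\F$ of forests with at most $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$, satisfies
\[D(\F)-5n\le s^*(\F)\le(1+\eps)D(\F)+Cn\sqrt{\ln\Delta}.\]
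In particular, $s^*(\F)=(1+o(1))D(\F)$ whenever $D(\F)\gg n\sqrt{\ln n}$.
\end{theorem}

For example, the answer is $(\frac12+o(1))n\log_2n$ for the $n$-vertex trees in which every degree is a power of two. For the $n$-vertex trees with at most $\ell$ leaves, where $n/\sqrt{\ln n}\ll\ell<n$, it is $(1+o(1))\ell\ln\ell$. For $\mathcal T_n$ itself, \eqref{eq:known} is more precise.

The threshold $n\sqrt{\ln n}$ is sharp, and it is the first of infinitely many. Let $s^*(n,\lambda)$ be the maximum of $s^*(\F)$ over all families of forests on at most $n$ vertices with $D(\F)\le\lambda n$.

\begin{theorem}\label{thm2}
Let $\lambda=\lambda(n)\ge1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $k\ge1$ is a fixed integer and $(\ln n)^{1/(k+1)}\ll\lambda\ll(\ln n)^{1/k}$, then $s^*(n,\lambda)=(k+o(1))\lambda n$.
\item If $\lambda=(\ln n)^{o(1)}$, then
$s^*(n,\lambda)=(1+o(1))\,\dfrac{\ln\ln n}{\ln(\lambda+\ln\ln n)}\,\lambda n.$
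\end{enumerate}
\end{theorem}

The trees with one prescribed degree sequence have degree bound $n-2$. If the degrees are bounded, then $O(n)$ edges suffice \cite{BCLR,FP}. For a general sequence we know of no earlier bound better than \eqref{eq:known}. It turns out that the answer need not be linear.

\begin{theorem}\label{thm3}
The maximum of $s^*(\F)$, over the families $\F$ consisting of all $n$-vertex trees with a given degree sequence, is
\[(1+o(1))\,n\,\frac{\ln\ln n}{\ln\ln\ln n}.\]
\end{theorem}

The two parameters in \eqref{eq:known} are asymptotically equal. Theorem~\ref{thm4} will show that for other families $s(\F)/s^*(\F)$ can be $\Omega(\sqrt{\ln n})$, so Theorem~\ref{thm1} is false with $s$ in place of $s^*$.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$, and $f\ll g$ means $f=o(g)$. Throughout, $0<\eps\le1$, and $C$ denotes a positive constant that depends only on $\eps$ and may change from line to line.

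Given $\F$ and an integer $r\ge1$, let $h(r)$ be the largest number of vertices of degree greater than $r$ in a member of $\F$. Then $h$ is non-increasing and $h(r)=|\{j:d_j>r\}|$. Every forest on at most $n$ vertices satisfies $\sum_v\max\{\deg v-1,0\}\le n$. Hence
\begin{equation}\label{eq:h}
D(\F)=\sum_{r\ge1}h(r)\qquad\text{and}\qquad h(r)\le n/r.
\end{equation}

\begin{definition}
Let $X$ and $Y$ be finite sets and let $\nu$ be a positive integer. Suppose that every $x\in X$ has a positive integer {\bf demand} $b(x)$ and a {\bf list} $N(x)\subseteq Y$. Consider a sequence $x_1,x_2,\dots$ of at most $\nu$ {\bf requests} from $X$, in which each $x$ occurs at most $b(x)$ times. The lists are {\bf $(b,\nu)$-nonblocking} if some strategy answers every such sequence with distinct elements $y_i\in N(x_i)$, choosing $y_i$ before it sees $x_{i+1}$.
\end{definition}

For $A\subseteq X$, let $b(A)=\sum_{x\in A}b(x)$ and $N(A)=\bigcup_{x\in A}N(x)$. The next lemma is a version, with unequal demands, of the arguments of Feldman, Friedman and Pippenger \cite{FFP,FP} and Haxell \cite{Hax}.

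\begin{lemma}\label{lem:online}
Let $t$ be a positive integer. Suppose that $|N(A)|\ge b(A)$ whenever $b(A)\le t$, and that $|N(A)|\ge\nu+\min\{b(A),2t\}$ whenever $b(A)>t$. Then the lists are $(b,\nu)$-nonblocking.
\end{lemma}
\begin{proof}
Replace each $x$ by $b(x)$ tokens with list $N(x)$, and let each request spend one token. A set $J$ of at most $2t$ tokens satisfies $|N(J)|\ge|J|$, and it satisfies $|N(J)|\ge|J|+\nu$ if $|J|>t$. Let $Z$ be the set of answers given so far, and put $f(J)=|N(J)\setminus Z|-|J|$. We maintain the invariant that $f(J)\ge0$ for every set $J$ of at most $2t$ unspent tokens. It holds at the start.

Suppose that a request spends the token $x$. At this moment $|Z|<\nu$. Call a set $J$ of at most $2t$ unspent tokens {\bf tight} if $x\notin J$ and $f(J)=0$. As $|Z|<\nu$, a tight set has at most $t$ elements. Since $f$ is submodular, the invariant shows that a union of two tight sets is tight. So the union $J_0$ of all tight sets is tight. From $f(J_0\cup\{x\})\ge0$ we obtain an element $y\in N(x)\setminus(Z\cup N(J_0))$, and we answer $y$. This lowers $f$ by at most one, and it does not change $f$ on tight sets. Hence the invariant persists.
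\end{proof}

We need two kinds of nonblocking lists. In the first the lists are nearly as short as possible, and in the second $Y$ is nearly as small as possible.

\begin{lemma}\label{lem:lists}
For every positive integer $\nu$ there are integers $M_1\le C\nu$ and $M_2\le(1+\eps)\nu+3$ such that the following hold for all $X$ and $b$, where $\Lambda=\ln(2+|X|/\nu)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $|Y|=M_1$, there are $(b,\nu)$-nonblocking lists with $|N(x)|\le(1+\eps)b(x)+C\Lambda$ for all $x$.
\item If $|Y|=M_2$, there are $(b,\nu)$-nonblocking lists with $|N(x)|\le Cb(x)+C\Lambda$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $b(x)\le\nu$ for all $x$. Let $|Y|=M\ge\nu$ and $q=\lceil C_0\Lambda\rceil$, where $C_0$ is large in terms of $\eps$. Form $N(x)$ by drawing $\lceil Kb(x)\rceil+q$ independent uniform elements of $Y$, where $K$ is chosen below.

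\begin{claim}\label{claim}
Let $1\le\alpha\le2$, $\alpha<K$ and $0<\theta\le1/2$ satisfy $e^{\alpha+1}\theta^{K-\alpha}\le1$. With probability at least $3/4$, every $A$ with $\alpha b(A)\le\theta M$ satisfies $|N(A)|\ge\alpha b(A)$.
\end{claim}
\begin{proof}
Fix such a set $A$ with $|A|=a\ge1$ and $b(A)=\beta$, and let $y=\lfloor\alpha\beta\rfloor$. The probability that $|N(A)|\le y$ is at most
\begin{align*}
\binom My\Big(\frac yM\Big)^{K\beta+qa}
&\le e^{\alpha\beta}\Big(\frac{\alpha\beta}M\Big)^{(K-\alpha)\beta+qa}\\
&\le e^{-\beta}\,2^{-(q-1)a}\Big(\frac{\alpha\beta}M\Big)^a
\le\Big(\frac{2^{1-q}\alpha a}{M}\Big)^a.
\end{align*}
The last step uses $(\beta/a)^a\le e^\beta$. There are at most $(e|X|/a)^a$ sets of size $a$. So the failure probability is at most $\sum_{a\ge1}(2^{2-q}e|X|/\nu)^a\le1/4$.
\end{proof}

For (i), take $\alpha=1+\eps/2$, $K=1+\eps$, and $\theta$ small enough for the claim. Let $t=\lceil2\nu/\eps\rceil$ and $M=M_1=\lceil6t/\theta\rceil$. By the claim, we can choose the lists so that $|N(A)|\ge(1+\eps/2)b(A)$ whenever $b(A)\le3t$. If $t<b(A)\le3t$, this is at least $b(A)+\nu$. If $b(A)>3t$, then $A$ has a subset whose demand lies between $2t$ and $3t$, so $|N(A)|\ge2t+\nu$. Thus Lemma~\ref{lem:online} applies.

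For (ii), take $\alpha=1$, $\theta=1/2$, $K=144/\eps^2$, $t=\lceil\eps\nu/3\rceil$ and $M=M_2=\nu+3t$. Note that $\eps/6\le t/M\le1/3$. The claim covers the sets with $b(A)\le t$. If $b(A)>t$, then $N(A)$ misses a fixed $t$-subset of $Y$ with probability at most $e^{-\eps(Kt+q|A|)/6}$. We have $|X|e^{-\eps q/6}\le\nu$. So the sum of these probabilities over all $A$ and all $t$-subsets is at most
\[2^Me^{-\eps Kt/6}\big(1+e^{-\eps q/6}\big)^{|X|}\le2^Me^{-4M}e^\nu\le1/4.\]
Hence we can also ensure that $|N(A)|\ge M-t=\nu+2t$ whenever $b(A)>t$, and Lemma~\ref{lem:online} applies again.
\end{proof}

\subsection{Proof overview}

The constructions behind \eqref{eq:known} cut the tree at separators. The degree of a host vertex then reflects the size of the pieces that it separates. We need it to reflect the degree of the vertex placed on it, and we use no separators.

We first give every vertex of a rooted forest a rank in $[n]$. Small ranks go to the vertices with many children and to the parents of vertices of small rank. The ranks are grouped into types, and each type has its own pool of host vertices. The forest is embedded from the roots downwards, and nonblocking lists supply each vertex with a place in its pool next to its parent. Narrow blocks of ranks also appear in \cite{HST}, and random hosts with blocks of decreasing size and increasing degree appear in \cite{ABL}.

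Suppose that the $n/\rho$ smallest ranks are called heavy and all others form one light type. Heavy types are narrow and their pools are barely larger than necessary. So about $D(\F)$ edges lead from them to the light pool. A light vertex needs $O(\rho)$ edges, and the edges among heavy vertices number $O((n/\rho)\ln n)$. Balancing these two costs gives the threshold $n\sqrt{\ln n}$.

With $k$ light types, only $n/\rho^k$ ranks are heavy. However, a heavy vertex must now be ready to have all its children in any one of $k$ pools, which costs $kD(\F)$. We will see that this cost is unavoidable for some families.

Section~\ref{sec:low} proves the lower bound in Theorem~\ref{thm1}. Section~\ref{sec:rank} defines the ranks and Section~\ref{sec:con} builds the host. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~\ref{sec:hard}, and Section~\ref{sec:span} concerns $s(\F)$.

\section{The degree bound}\label{sec:low}

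We show that $s^*(\F)\ge D(\F)-5n$ by adapting the argument of \cite{GLST}. Let $G$ be $\F$-universal. Delete its vertices one at a time, always choosing a vertex of maximum current degree. Let $S_r$ be the set of vertices whose degree at deletion is at least $r$. Then $e(G)=\sum_{r\ge1}|S_r|$, and $G-S_r$ has maximum degree less than $r$.

Fix $r$ and let $q=\lfloor\sqrt r\rfloor$. Take a forest $F\subseteq G$ with $h(r+q)$ vertices of $F$-degree greater than $r+q$. Let $W$ be the set of these vertices that lie outside $S_r$. Each vertex of $W$ has at least $q+2$ neighbours in $F$ that belong to $S_r$. As $F$ is a forest, $(q+2)|W|\le|W|+|S_r|$. Hence $h(r+q)\le|S_r|+|W|\le\frac{q+2}{q+1}|S_r|$, and \eqref{eq:h} gives
\[|S_r|\ge h(r+q)-\frac{h(r+q)}{q+2}\ge h(r+q)-\frac n{r^{3/2}}.\]
The numbers $r+\lfloor\sqrt r\rfloor$ run once through all positive integers except those of the form $i^2+i-1$. Therefore
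\[e(G)\ge D(\F)-n\sum_{i\ge1}i^{-2}-n\sum_{r\ge1}r^{-3/2}\ge D(\F)-5n.\]

\section{Ranking the vertices of a forest}\label{sec:rank}

Let $c(v)$ denote the number of children of a vertex $v$ in a rooted forest. Lowering the rank of a vertex may force us to lower the rank of its parent, and so on up the tree. The following lemma shows that all these corrections together cost only a factor $1+\eps$. Its proof is a parking argument in the style of Konheim and Weiss \cite{KW}, with deadlines that are revealed as the process runs.

\begin{lemma}\label{lem:rank}
Let $F$ be a rooted forest on at most $n$ vertices. Suppose that, for each $r\ge2$, at most $h(r)$ vertices have $r$ or more children. Let $g:[n]\to(0,1]$ satisfy $\sum_pg(p)\le1$. Then there is an injection $\pi:V(F)\to[n]$ such that every vertex $v$ satisfies the following.
\begin{enumerate}[label=\upshape\textbf{R\arabic*}]
\item\label{R1} If $c(v)\ge2$, then $\pi(v)\le(1+\eps)h(c(v))$.
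\item\label{R2} $\pi(v)w(v)\le2/\eps$, where $w(v)$ is the sum of $g(\pi(u))$ over the children $u$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Process the vertices so that children come before their parents. When we reach $v$, the number $w(v)$ is known. Define
\[f(v)=\min\Big\{(1+\eps)h(c(v)),\ \frac2{\eps w(v)}\Big\},\]
where the first term is $\infty$ if $c(v)\le1$ and the second is $\infty$ if $c(v)=0$. Let $\pi(v)$ be the largest unused element of $[n]$ that is at most $f(v)$. It suffices to show that such an element always exists.

Suppose that it does not exist for $v$, and let $p$ be the smallest unused element of $[n]$. Then $f(v)<p$. Every vertex $u$ with $\pi(u)<p$ also has $f(u)<p$, since $p$ was unused when $u$ was processed. Thus at least $p$ of the vertices reached so far have $f(u)<p$.

On the other hand, fewer than $p/(1+\eps)$ vertices satisfy $c(u)\ge2$ and $(1+\eps)h(c(u))<p$. Indeed, if $r$ is the least value of $c(u)$ among them, then there are at most $h(r)<p/(1+\eps)$ of them. Moreover, the numbers $w(u)$ defined so far add up to at most $1$, because ranks are distinct and no vertex has two parents. So at most $\eps p/2$ vertices have $w(u)>2/(\eps p)$. As $\frac1{1+\eps}+\frac\eps2\le1$, fewer than $p$ vertices have $f(u)<p$. This is a contradiction.
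\end{proof}

\section{A construction of universal graphs}\label{sec:con}

All our upper bounds follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $\rho\ge4$ and $k\ge1$ be integers with $k\le\rho^2$ and $\rho^k\le n$. Let $\F$ be a family of forests with at most $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$, and let $D=D(\F)$. Then
\[s^*(\F)\le(1+\eps)kD+C\rho\min\{kn,\,D+n\}+\frac{Cn\ln\Delta}{\rho^k}.\]
\end{lemma}
\begin{proof}
It is enough to obtain the factor $(1+\eps)^4$ in place of $1+\eps$. Let $m=n/\rho^k$. We partition $[n]$ into {\bf types}, some of which may be empty. Each type $\tau$ has three parameters $a_\tau$, $\nu_\tau$ and $g_\tau$.
\begin{enumerate}[label=\upshape\textbf{T\arabic*}]
\item For $0\le i<k$, the {\bf light} type $i$ consists of the integers in $(n/\rho^{i+1},n/\rho^i]$. Its parameters are
\[a_i=\frac n{\rho^{i+1}},\qquad\nu_i=\Big\lceil\frac n{\rho^i}\Big\rceil,\qquad g_i=\frac{\rho^i}{2^{i+2}n}.\]
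\item For each $a\in\{1,1+\eps,(1+\eps)^2,\dots\}$ with $a\le m$, there is a {\bf heavy} type $\tau$. It consists of the integers $p\le m$ in $[a,(1+\eps)a)$. Its parameters are
\[a_\tau=a,\qquad\nu_\tau=\lceil\eps a\rceil,\qquad g_\tau=\frac1{8\sqrt{ma}}.\]
\end{enumerate}
Each type $\tau$ has at most $\nu_\tau$ elements, and they are all at least $a_\tau$. Let $g(p)=g_\tau$ for $p$ of type $\tau$. Then
\[\sum_{p\in[n]}g(p)\le\sum_{i\ge0}2^{-i-2}+\sum_{p\le m}\frac{\sqrt2}{8\sqrt{mp}}\le1.\]

\medskip\noindent{\bf The graph.} Take disjoint {\bf pools} $P_\tau$. For light $\tau$ the size of $P_\tau$ is the number $M_1$ that Lemma~\ref{lem:lists} gives for $\nu_\tau$, and for heavy $\tau$ it is $M_2$. Thus
\begin{equation}\label{eq:pools}
|P_\tau|\le C\rho a_\tau\ \ (\tau\text{ light}),\qquad|P_\tau|\le(1+\eps)\eps a_\tau+5\le7a_\tau\ \ (\tau\text{ heavy}).
\end{equation}
The pools have at most $Cn$ vertices in total. For $a>0$ and types $\sigma,\tau$, define
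\[\delta(a)=1+|\{r\ge2:(1+\eps)h(r)\ge a\}|,\qquad\omega_\tau=\frac2{\eps g_\tau},\qquad b_{\sigma\tau}=\Big\lfloor\min\Big\{\delta(a_\sigma),\frac{\omega_\tau}{a_\sigma}\Big\}\Big\rfloor.\]
Note that $\delta(a)\le\Delta$, and that $\delta(a)\le1+2n/a$ by \eqref{eq:h}.

Let $X_\tau$ consist of an auxiliary element $*$ with demand $\nu_\tau$, together with all pools $P_\sigma$ for which $b_{\sigma\tau}\ge1$. The vertices of $P_\sigma$ have demand $b_{\sigma\tau}$. Choose nonblocking lists $N_\tau(x)\subseteq P_\tau$, for $x\in X_\tau$, that can answer $\nu_\tau$ requests. We use Lemma~\ref{lem:lists}(i) for light $\tau$ and Lemma~\ref{lem:lists}(ii) for heavy $\tau$. Let $G$ be the graph on $\bigcup_\tau P_\tau$ in which, for every $\tau$, each $x\in X_\tau\setminus\{*\}$ is joined to all vertices of $N_\tau(x)\setminus\{x\}$.

\medskip\noindent{\bf Universality.} Let $F\in\F$, and root each component at a vertex of degree at most one. A vertex with at least $r\ge2$ children then has degree greater than $r$. So Lemma~\ref{lem:rank} provides a ranking $\pi$. The type of a vertex $v$ is the type of $\pi(v)$.

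Let $v$ have type $\sigma$, so that $\pi(v)\ge a_\sigma$. By \ref{R1} and the monotonicity of $h$, we have $c(v)\le\delta(a_\sigma)$. By \ref{R2}, at most $\omega_\tau/a_\sigma$ children of $v$ have type $\tau$. Hence $v$ has at most $b_{\sigma\tau}$ children of type $\tau$.

We embed $F$ with parents before children. To embed a vertex $u$ of type $\tau$, we send a request to the lists $N_\tau$ and map $u$ to the answer. The request is $*$ if $u$ is a root, and otherwise it is the image of the parent of $u$. These lists receive at most $\nu_\tau$ requests, and no demand is exceeded. So all answers exist and are distinct, and every vertex is placed next to its parent. Thus $G$ is $\F$-universal.

\medskip\noindent{\bf The number of edges.} Let $E_{\sigma\tau}=|P_\sigma|b_{\sigma\tau}$. By Lemma~\ref{lem:lists},
\begin{equation}\label{eq:count}
e(G)\le(1+\eps)\sum_{\tau\text{ light}}\sum_\sigma E_{\sigma\tau}+C\sum_{\tau\text{ heavy}}\sum_\sigma E_{\sigma\tau}+C\sum_\tau|X_\tau|\ln\Big(2+\frac{|X_\tau|}{\nu_\tau}\Big).
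\end{equation}
We have $\omega_i=8\eps^{-1}(2/\rho)^in$ for a light type $i$, and $\omega_\tau=16\eps^{-1}\sqrt{ma_\tau}$ for a heavy type $\tau$. Summing geometric series gives
\begin{equation}\label{eq:omega}
\sum_{i\ge0}\omega_i\le Cn,\qquad\sum_{i\ge2}\omega_i\le\frac{Cn}{\rho^2},\qquad\sum_{\tau\text{ heavy}}\omega_\tau\le Cm.
\end{equation}
In the same way, for every $y\ge0$,
\begin{equation}\label{eq:geo}
\sum_{\sigma\text{ heavy},\ a_\sigma\le y}\eps a_\sigma\le(1+\eps)y,\qquad\sum_{\sigma\text{ light},\ a_\sigma\le y}a_\sigma\le2y.
\end{equation}
We estimate the terms $E_{\sigma\tau}$ in three cases.

\medskip\noindent{\bf Case 1. $\sigma$ is heavy and $\tau$ is light.} Expanding the definition of $\delta$ and using \eqref{eq:geo} and \eqref{eq:h}, we get
\[\sum_{\sigma\text{ heavy}}\eps a_\sigma\delta(a_\sigma)\le(1+\eps)m+\sum_{r\ge2}(1+\eps)^2h(r)\le2m+(1+\eps)^2D.\]
By \eqref{eq:pools}, $E_{\sigma\tau}\le(1+\eps)\eps a_\sigma\delta(a_\sigma)+5\omega_\tau/a_\sigma$. We also have $km\le n$ and $\sum_{\sigma\text{ heavy}}1/a_\sigma\le C$. So, by \eqref{eq:omega}, these terms sum to at most $(1+\eps)^3kD+Cn$.

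\medskip\noindent{\bf Case 2. $\sigma$ and $\tau$ are light.} We have $a_\sigma\delta(a_\sigma)\le3n$. Expanding $\delta$ as in Case 1 also gives $\sum_{\sigma\text{ light}}a_\sigma\delta(a_\sigma)\le2n+4D$. Since $E_{\sigma\tau}\le C\rho a_\sigma\delta(a_\sigma)$, the terms with $\tau\in\{0,1\}$ sum to at most $C\rho\min\{kn,D+n\}$. For the other types $\tau$ we use $E_{\sigma\tau}\le C\rho\omega_\tau$. By \eqref{eq:omega}, those terms sum to at most $Ckn/\rho\le C\rho n$.

\medskip\noindent{\bf Case 3. $\tau$ is heavy.} Only the types with $a_\sigma\le\omega_\tau$ contribute. A heavy type $\sigma$ contributes at most $7\min\{\Delta a_\sigma,\omega_\tau\}$. Those with $a_\sigma\le\omega_\tau/\Delta$ give at most $C\omega_\tau$ together, by \eqref{eq:geo}, and there are at most $C\ln\Delta$ others. A light type $\sigma$ contributes at most $C\rho\omega_\tau$. It must satisfy $m\le a_\sigma\le\omega_\tau\le16m/\eps$, so there are at most $C$ such types. By \eqref{eq:omega}, the total over all heavy $\tau$ is at most $Cm(\ln\Delta+\rho)\le Cm\ln\Delta+Cn$.

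\medskip
It remains to bound the last sum in \eqref{eq:count}. The set $X_\tau$ contains only pools with $a_\sigma\le\omega_\tau$. So \eqref{eq:pools} and \eqref{eq:geo} give $|X_\tau|\le C\min\{n,\rho\omega_\tau\}$. For a light type $i$ it follows that $|X_i|/\nu_i\le C\rho2^i$. Hence the light types contribute at most
\[Cn\ln\rho+C\sum_{i\ge1}\rho n(2/\rho)^i(i+\ln\rho)\le Cn\ln\rho.\]
For a heavy type we have $|X_\tau|/\nu_\tau\le C\rho\sqrt{m/a_\tau}$. Hence the heavy types contribute at most
\[C\rho m\sum_{\tau\text{ heavy}}\sqrt{\frac{a_\tau}m}\Big(\ln\rho+\ln\frac m{a_\tau}\Big)\le C\rho m\ln\rho\le Cn\ln\rho.\]
Substituting all these estimates into \eqref{eq:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The lower bound was proved in Section~\ref{sec:low}. For the upper bound we may assume that $n\ge10$ and $\Delta\le n$. Apply Lemma~\ref{lem:main} with $k=1$ and $\rho=\lceil\sqrt{\ln\Delta}\rceil+3$.
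\end{proof}

\section{Families far above their degree bound}\label{sec:hard}

We now show that the factor $k$ in Lemma~\ref{lem:main} is necessary. Our examples are built as follows. Let $R\ge2$, $T$ and $B$ be positive integers such that $R^T$ divides $B$, and put $a_\ell=B/R^\ell$. For $\ell\in[T]$, {\bf step $\ell$} is the union of $R^\ell$ disjoint stars with $a_\ell$ leaves each. Every step has $B$ leaves.

\begin{lemma}\label{lem:hard}
For every $\eps$ there is $C$ such that the following holds for all large $n$. Let $\lambda\ge1$ be real and let $k\ge1$ be an integer with $(C\max\{\lambda,k\})^k\le\ln n$. Then some family $\F$ of forests on at most $n$ vertices satisfies $D(\F)\le\lambda n$ and $s^*(\F)\ge(1-\eps)k\lambda n$. If $\lambda=1$, then $\F$ can be taken to consist of all $n$-vertex trees with a certain degree sequence.
\end{lemma}
\begin{proof}
Set
\[R=\lceil6/\eps\rceil,\qquad p=R\lceil\max\{\lambda,k\}\rceil,\qquad\rho=Rp,\qquad Q=\rho^{k-1},\qquad T=pQ.\]
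With $C=6R^2\ln R$, the hypothesis gives $T\le\rho^k\le\ln n/(3\ln R)$. Hence $R^T\le n^{1/3}$. Let $B$ be the largest multiple of $R^T$ with $(T+kQ)B\le\lambda n-2$. Since $kQ\le T/R$, for large $n$ we have
\[TB\ge(1-1/R)\lambda n,\qquad QB\le\lambda n/p\le n/R,\qquad a_T>\rho^k.\]
For each $0\le i<k$, partition $[T]$ into $p\rho^i$ sets of size $Q/\rho^i$, called {\bf $i$-blocks}. We construct $\F$ with the following property.
\begin{enumerate}[label=\upshape\textbf{P}]
\item\label{P} For every $i$ and every $i$-block $S$, some $F\in\F$ contains the disjoint union of the steps in $S$, in such a way that all leaves of these steps have degree greater than $\rho^i$ in $F$.
\end{enumerate}

For each pair $(i,S)$, take the steps in $S$ and attach $\rho^i$ new leaves to each of their $QB/\rho^i$ leaves. This forest has at most $3QB\le n$ vertices. The family of all these forests has property \ref{P}, and
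\[h(r)\le\sum_{\ell:\,a_\ell>r}R^\ell+\sum_{i:\,\rho^i\ge r}\frac{QB}{\rho^i}.\]
Summing over $r$ gives $D(\F)\le TB+kQB\le\lambda n$.

If $\lambda=1$, we instead prescribe the degrees of the non-leaves. Take $R^\ell$ vertices of degree $a_\ell+1$ for each $\ell\in[T]$, and $QB/\rho^i$ vertices of degree $\rho^i+1$ for each $0\le i<k$. Take $n-2-(T+kQ)B$ further vertices of degree $2$. The sum of $\deg v-1$ over these vertices is $n-2$. So every tree with these non-leaf degrees has $n$ vertices, and the family of all such trees has degree bound $n-2$.

To check \ref{P} for this family, form the steps in $S$ on the prescribed vertices, using the $QB/\rho^i$ vertices of degree $\rho^i+1$ as their leaves. Leave the other prescribed vertices isolated. Each resulting component has at least two units of unused degree. We can therefore link the components in a chain, and then complete all degrees with pendant leaves.

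Now suppose that $\F$ has property \ref{P}, and let $G$ be $\F$-universal. Let $H(r)$ be the number of vertices of $G$ of degree greater than $r$. Let $Y_i$ be the set of vertices whose degree lies in $(\rho^i,\rho^{i+1}]$, and let $W$ be the set of vertices of degree greater than $\rho^k$. The sets $Y_0,\dots,Y_{k-1},W$ are disjoint.

Fix $i$, and order $W$ by non-increasing number of neighbours in $Y_i$. Let $e_\ell$ be the number of edges between $Y_i$ and the vertices in positions $R^{\ell-1}+1,\dots,R^\ell$. For an $i$-block $S$, embed the forest given by \ref{P} into $G$. All centres of the steps in $S$ lie in $W$. All but at most $H(\rho^{i+1})$ of the leaves of these steps lie in $Y_i$.

List the $R^\ell$ centres of a step $\ell\in S$ in the order of $W$. The first $R^{\ell-1}$ of them have $B/R$ leaves in total. The $j$-th centre is in position at least $j$, so the remaining centres send at most $e_\ell$ edges to $Y_i$. Hence
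\[\sum_{\ell\in S}e_\ell\ge(1-1/R)|S|B-H(\rho^{i+1}).\]
Sum this over the $p\rho^i=\rho^{i+1}/R$ choices of $S$, and then over $i$. We obtain
\[e(G)\ge(1-1/R)kTB-\frac1R\sum_{i=0}^{k-1}\rho^{i+1}H(\rho^{i+1}).\]
A vertex of degree $d$ contributes at most $2d$ to the last sum, so this sum is at most $4e(G)$. Therefore
\[e(G)\ge\frac{(1-1/R)^2}{1+4/R}\,k\lambda n\ge(1-\eps)k\lambda n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm3}]
Fix $\eps<1/4$ and take $\Delta=n$. For Theorem~\ref{thm2}(i), apply Lemma~\ref{lem:main} with $\rho=\lceil(\ln n)^{1/(k+1)}\rceil$. Both error terms are $O(\rho n)=o(\lambda n)$. Lemma~\ref{lem:hard} gives the matching lower bound.

For Theorem~\ref{thm2}(ii), let $z=\lambda+\ln\ln n$ and $\kappa=\ln\ln n/\ln z$. Then $z\to\infty$, $\kappa\to\infty$ and $z^\kappa=\ln n$. Apply Lemma~\ref{lem:main} with $\rho=\lceil z^{1-\eps}\rceil$ and $k=\lceil\kappa/(1-\eps)\rceil$. For large $n$ we have $k\le z\le\rho^2$ and $\ln n\le\rho^k\le n$, so the lemma applies and its last term is $O(n)$. Since $\max\{\kappa,\lambda\}\ge z/(2\ln z)$, we have $\rho\ll\max\{k,\lambda\}$. Thus the middle term is $o(k\lambda n)$, and $s^*(n,\lambda)\le(1+O(\eps))\kappa\lambda n$.

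For the lower bound, let $k=\lfloor(1-\eps)\kappa\rfloor$. For large $n$,
\[(C\max\{\lambda,k\})^k\le(Cz)^k\le z^\kappa=\ln n.\]
So Lemma~\ref{lem:hard} gives $s^*(n,\lambda)\ge(1-O(\eps))\kappa\lambda n$. Now let $\eps\to0$. Theorem~\ref{thm3} is the case $\lambda=1$ of this argument, together with the last sentence of Lemma~\ref{lem:hard}.
\end{proof}

\section{Spanning universality}\label{sec:span}

The graph of Section~\ref{sec:con} has $O(n)$ vertices, and it is natural to ask whether $n$ vertices would do. For $\mathcal T_n$, the restriction to $n$ vertices does not affect the leading term. For general families it can change the order of magnitude, throughout the range $n\ll D(\F)\ll n\ln n$ and also when $D(\F)=O(n)$.

\begin{theorem}\label{thm4}
Let $n$ be large and let $\lambda$ be an integer with $2\le\lambda\le\frac14\log_2n$. There is a family $\F$ of $n$-vertex trees with
\[s^*(\F)\le(\lambda+1)n\qquad\text{and}\qquad s(\F)\ge\tfrac1{50}\,n\sqrt{\lambda\log_2n}.\]
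\end{theorem}
\begin{proof}
Let $q=\lfloor\frac12\sqrt{(\log_2n)/\lambda}\rfloor\ge1$, $R=4^q$ and $T=\lambda q$. Then $R^T\le\sqrt n$ and $T\ge\frac14\sqrt{\lambda\log_2n}$. Let $B$ be the largest multiple of $R^T$ with $q(B+R^T)\le n-1$, and define the steps as in Section~\ref{sec:hard}.

For each $q$-subset $S$ of $[T]$, join a new root to all centres of the steps in $S$. Then attach leaves to the root until there are $n$ vertices. Call this tree $F_S$, and let $\F$ be the family of these trees. All but at most $2qR^T$ vertices of $F_S$ are leaves of steps. A root joined to the centres of all $T$ steps and to $2qR^T$ further leaves gives an $\F$-universal graph. It has $TB+o(n)\le(\lambda+1)n$ edges.

Now let $G$ be an $\F$-universal graph on $n$ vertices. For $\ell\in[T]$, let $V_\ell$ be the set of vertices whose degree lies in $[a_\ell,a_{\ell-1})$. Let $H_\ell$ be the number of vertices of degree at least $a_{\ell-1}$. In a copy of $F_S$, all but at most $H_\ell$ centres of a step $\ell\in S$ lie in $V_\ell$. The copy is spanning. Hence at most $2qR^T+\sum_{\ell\in S}a_\ell H_\ell$ vertices of $G$ have no neighbour in $\bigcup_{\ell\in S}V_\ell$. Moreover,
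\[\sum_{\ell\in[T]}a_\ell H_\ell=\frac1R\sum_{\ell\in[T]}a_{\ell-1}H_\ell\le\frac{4e(G)}R.\]

Choose $S$ uniformly at random. Since $q\le T/2$, a vertex of degree at most $T/4$ has no neighbour in $\bigcup_{\ell\in S}V_\ell$ with probability at least
\[\prod_{j=0}^{q-1}\frac{3T/4-j}{T-j}\ge2^{-q}.\]
Taking expectations, we find that the number of vertices of degree at most $T/4$ is at most
\[2^q\Big(2qR^T+\frac qT\cdot\frac{4e(G)}R\Big)\le o(n)+\frac{2e(G)}T.\]
At most $8e(G)/T$ vertices have larger degree. Thus $n\le o(n)+10e(G)/T$, and so $e(G)\ge Tn/11$.
\end{proof}

By Theorem~\ref{thm1}, these families have $D(\F)\le(\lambda+6)n$. We have not proved an upper bound on $s(\F)$ that matches Theorem~\ref{thm4}. Such a bound would join the linear bound for spanning trees of bounded degree \cite{BCLR} to the bound of Chung and Graham.

\begin{problem}
Does every family $\F$ of $n$-vertex trees satisfy $s(\F)=O\big(\sqrt{D(\F)\,n\ln n}\big)$?
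\end{problem}

\end{document}
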